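\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Slicing by small spheres and Gauss--Bonnet inequalities with scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that a closed $n$-manifold with $Sc\geq\sigma>0$ can be swept out by surfaces of area at most $C_n/\sigma$. We prove the homological form of this conjecture for all locally conformally flat manifolds, in every dimension, with area strengthened to the integral of the scalar curvature. No Ricci bound is assumed, and the manifold need not be large in any direction.

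Here is the simplest instance. Let $g=u^{4/(n-2)}g_0$ be any metric conformal to the round metric on $S^n$, with $Sc(g)\geq\sigma>0$. Then $(S^n,g)$ is swept out, with degree one, by an $(n-2)$-parameter family of 2-complexes $S$, generically spheres, with
$$\int_S Sc\leq C_n,\qquad \diam S\leq C_n/\sqrt\sigma .$$
It also contains a branched minimal sphere of area at most $C_n/\sigma$.

For metrics that are not conformally flat we obtain the integral bound with a constant that depends on the conformal class but not on the conformal factor. The conjecture for general metrics remains open.
\end{abstract}
\maketitle

\section{Statement of the Main Results}

Throughout, $(X,g)$ is a closed connected oriented Riemannian manifold of dimension $n\geq3$. The letters $C$ and $C_n$ denote constants that depend only on $n$.

A \emph{slicing} of $X$ is a pair of continuous maps
$$X\xleftarrow{\ F\ }\hat X\xrightarrow{\ \pi\ }P,$$
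where $\hat X$ is a closed oriented PL $n$-manifold, $P$ is a finite complex of dimension at most $n-2$, and $\deg F\neq0$. The \emph{slices} are the sets $S_p=F(\pi^{-1}(p))$.

\smallskip
\emph{Example.} A linear projection of the unit sphere $S^n$ to $\mathbb R^{n-2}$ slices it into round 2-spheres and points. The largest slice has area $4\pi$, and $\int Sc=4\pi n(n-1)$ on it.
\smallskip

Gromov's \emph{waist conjecture} \cite{Gro18,Gro19} says that $Sc\geq\sigma>0$ forces a slicing with
$$\area(S_p)\leq C_n/\sigma,\qquad \diam(S_p)\leq C_n/\sqrt\sigma .$$
We call this its homological form. The strongest form also requires $\hat X=X$ and $F=\mathrm{id}$.

For $n=3$ the conjecture is a theorem of Liokumovich and Maximo \cite{LM23}; see also \cite{MN12}. For $n\geq4$ the bound on diameters was recently proved in \cite{OAI26}, with no control of areas. Gromov and Zhu \cite{GZ21}, extending \cite{BBN10,Zhu20}, find one surface that obeys a Gauss--Bonnet bound on $\int Sc$, provided that $X$ is large in $n-2$ directions; see also \cite{WX26}. Other recent area bounds concern stable 2-systoles \cite{Str26,CHZ26} or K\"ahler metrics \cite{Tsi26}. All of these area bounds use a nonzero class in $H_2$ or $\pi_2$, so they say nothing about metrics on $S^n$ for $n\geq4$.

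Our main result needs neither such a class nor a large direction.

\begin{theorem}\label{main}
Let $X$ be locally conformally flat with $Sc\geq\sigma>0$. Then $X$ has a slicing with the following properties.
\begin{itemize}
\item[(i)] Every fiber of $\pi$ is a point or the 2-skeleton of a simplex, and $F$ is piecewise smooth on it. Generic fibers are 2-spheres.
\item[(ii)] For all $p\in P$, with area counted with multiplicity,
\begin{equation}\label{GB}
\int_{S_p}Sc\leq C_n .
\end{equation}
In particular $\area(S_p)\leq C_n/\sigma$.
\item[(iii)] For all $p\in P$, $\diam(S_p)\leq C_n/\sqrt\sigma$.
\end{itemize}
If $\pi_1(X)$ is torsion free, then $F$ can be taken of degree one.
\end{theorem}

The theorem covers, for instance, all connected sums of spherical space forms and of compact quotients of $S^m\times\mathbb H^{n-m}$ with $m>n/2$, each with every conformal metric of positive scalar curvature. These metrics can have arbitrarily many necks and bubbles, at arbitrarily many scales.

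\smallskip
\emph{Idea of the Proof.} A finite cover of $X$ bounds a compact hyperbolic manifold $Y^{n+1}$. Each point of $Y$ sees the universal cover of $X$ as a subset of a round sphere. From every point of view, the mean of $\int Sc$ over great 2-spheres is at most $4\pi n(n-1)$. Using this we map the 2-skeleton of $Y$ to $X$ by random cones, so that $\int Sc$ is bounded on every triangle. The dual $(n-2)$-skeleton of $Y$ then parametrizes the slices. Random cones in this style are due to Gromov \cite{Gro10}.
\smallskip

Without conformal flatness the method gives the following.

\begin{theorem}\label{general}
Let $Sc(g)>0$, and let $g$ be conformal to a metric $h$ with sectional curvature $|K|\leq1$ and injectivity radius at least $1$. Suppose that $X$ has a continuous map to a simplicial complex of dimension at most $n-2$ whose fibers have $h$-diameter at most $D$. Then $X$ has a slicing of degree one with
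$$\int_{S_p}Sc(g)\,d\mathcal H^2_g\leq C(n,D)\qquad\text{for all }p\in P.$$
\end{theorem}

\begin{remark}
These results fall short of the full conjecture in three ways. The constant depends on $n$ alone only in the conformally flat case. The map $F$ is not the identity. The constant in \eqref{GB} is not the value $4\pi n(n-1)$ suggested by the round sphere.
\end{remark}

\medskip
\begin{center}{\sc Some Consequences.}\end{center}
\smallskip

\begin{corollary}\label{sphere}
Let $X$ be locally conformally flat with $Sc\geq\sigma>0$. Then $(X,g)$ contains a branched minimal 2-sphere of area at most $C_n/\sigma$. The metric $Sc\cdot g$ has a branched minimal 2-sphere of area at most $C_n$.
\end{corollary}

\emph{Idea of the Proof.} Otherwise all slices could be contracted at once, and $F$ would have degree zero. Nabutovsky and Rotman \cite{NR06} use a filling in a similar way to find minimal surfaces.

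\begin{corollary}\label{conformal}
{\rm(i)} For every conformal class on $X$ there is a constant $A$ such that each metric with $Sc>0$ in the class has a slicing with $\int_{S_p}Sc\leq A$.

{\rm(ii)} Let $n\geq4$ and $Sc(g)\geq\sigma>0$. Suppose that $g$ is conformal to a metric $h\leq g$ with $|K|\leq1$ and injectivity radius at least $1$. Then $X$ has a slicing with $\int_{S_p}Sc\leq C(n,\sigma)$.
\end{corollary}

For $n\geq6$ there is also a Gauss--Bonnet inequality for \emph{every} minimal sphere, whatever the sign of the scalar curvature.

\begin{theorem}\label{index}
Let $X$ be locally conformally flat with $n\geq6$. Let $\Sigma\to X$ be a branched minimal 2-sphere of Morse index $k$ for area. Then
$$\frac1{n-1}\int_\Sigma Sc+4\pi(n-4)\leq
\begin{cases}8\pi k,&k=0,1,\\ C_0\,n^2k,&k\geq2,\end{cases}$$
where $C_0$ is an absolute constant.
\end{theorem}

For $k=0,1$, equality holds for a great 2-sphere in the first factor of $S^{k+2}\times\mathbb H^{n-k-2}$. The test fields in the proof are in the tradition of Simons. They were applied to stability in conformal spheres by Franz and Trinca \cite{FT23}.

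\begin{corollary}\label{explicit}
If $X$ is locally conformally flat, $Sc>0$ and $n\geq6$, then $(X,g)$ contains a branched minimal 2-sphere $\Sigma$ with $\int_\Sigma Sc\leq C_0n^4$.
\end{corollary}

\section{Proofs of the Main Results}

When $Sc(g)>0$ we put $g^\circ=Sc(g)\cdot g$. The integral of $Sc$ over a surface is then its $g^\circ$-area. We start with two tools.

\begin{lemma}\label{mean}
Let $g=u^{4/(n-2)}g_*$, let $V=Sc(g)\,u^{4/(n-2)}$, and put $a=\frac{4(n-1)}{n-2}$. Let $w=\min(u,L)$ for a constant $L>0$, and let $\beta\in\{0,\frac12\}$. For every compactly supported Lipschitz function $\psi$,
$$\int Vw^\beta\psi^2\leq\int w^\beta\big(Sc(g_*)\psi^2+2a|\nabla\psi|^2\big),$$
with integrals and gradients taken in $g_*$.
\end{lemma}

\begin{proof}
Multiply the equation $-a\Delta u+Sc(g_*)u=Vu$ by $\psi^2w^\beta/u$ and integrate by parts. Then use
$$\nabla u\cdot\nabla\frac{\psi^2w^\beta}u\leq w^\beta\big(2\psi\nabla\psi\cdot\nabla\log u-(1-\beta)\psi^2|\nabla\log u|^2\big)\leq\frac{w^\beta|\nabla\psi|^2}{1-\beta}.\qedhere$$
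\end{proof}

Next let $K$ be a simplicial 2-complex and $S$ an $n$-manifold, and let $\Lambda\subset S$ be closed. Suppose that each vertex $v$ of $K$ is given a metric $g_v$ on $S$, with distance $d_v$, and sets $A_v\subset B_v\subset S$, in one of two ways.

\begin{itemize}
\item[(a)] $S=S^n$, and $\Lambda$ has Hausdorff dimension less than $n-2$. Each $g_v$ is round of curvature $1$, $B_v=S$, and $A_v$ has at least half of the $g_v$-volume.
\item[(b)] $S$ is closed and $\Lambda=\emptyset$. The $g_v$ are constant multiples of one metric, and each has $|K|\leq10^{-4}$ and injectivity radius at least $100$. The sets $A_v$ and $B_v$ are the $g_v$-balls of radii $1$ and $20$ about a point $y_v$. For adjacent vertices, $d_v(y_v,y_w)\leq1$.
\end{itemize}

Suppose also that Borel functions $\varphi_v\geq0$ on $B_v$ are given, and that for all adjacent $v,w$,
\begin{equation}\label{hyp}
\int_{B_v}\varphi_v\,d\vol_{g_v}\leq C,\qquad g_v\leq4g_w,\qquad\varphi_v\leq C\varphi_w\ \text{ on }B_v\cap B_w.
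\end{equation}

\begin{proposition}\label{cones}
There is a map $f:K\to S\setminus\Lambda$ with $f(v)\in A_v$ for every vertex and with the following properties.
\begin{itemize}
\item On an edge with a vertex $v$, the map $f$ has a parametrization $\gamma:[0,1]\to(B_v,g_v)$ that is $C$-Lipschitz and satisfies $\int\varphi_v\circ\gamma\leq C$.
\item On a triangle with a vertex $v$, the map $f$ has a cone parametrization $c:S^1\times[0,1]\to(B_v,g_v)$ that is $C$-Lipschitz and satisfies $\int\varphi_v\circ c\leq C$.
\end{itemize}
The map $f$ can be taken smooth on each closed simplex. If a group acts on all the data, freely on the simplices of $K$, then $f$ can be taken equivariant.
\end{proposition}

No bound on the valence of $K$ is required. The reason is that each choice below has to satisfy only one averaged condition, however many simplices use it later.

\begin{proof}
For $\varphi\geq0$ and $a\in B_v$ put
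$$I_v\varphi(a)=\int_{B_v}\varphi(y)\,d_v(a,y)^{1-n}\,d\vol_{g_v}(y).$$
All functions on $B_v$ are extended by zero. The operator $I_v$ has norm at most $C$ on $L^1(B_v)$.

\emph{Step 1. Cones.} Let $E\subset S\setminus\Lambda$ be a pair of points or a closed curve of $g_v$-length at most $C$. In case (b) assume that $E$ lies within distance $7$ of $y_v$. We define a set $Z$ of apexes. In case (b) let $Z=A_v$. In case (a) let $Z$ be the set of points at distance at least $\rho$ from the antipodal set $-E$. Here $\rho=\rho(n)>0$ is so small that $Z$ has at least half of the volume.

For $a\in E$ and $z\in Z$, let $c(a,z,t)$, $0\leq t\leq1$, be the minimizing $g_v$-geodesic from $a$ to $z$. It is $C$-Lipschitz in $(a,t)$, and $d_v(a,c(a,z,t))\leq Ct$. For $t>0$ the map $z\mapsto c(a,z,t)$ is injective, with Jacobian at least $t^n/C$. In case (a) this Jacobian is $t(\sin td/\sin d)^{n-1}\geq t^n$, where $d=d_v(a,z)$. In case (b) the bound follows from Rauch comparison. Changing variables and integrating $t^{-n}$ over $t\geq d_v(a,y)/C$, we get
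\begin{equation}\label{average}
\int_Z\int_0^1\varphi(c(a,z,t))\,dt\,dz\leq C\,I_v\varphi(a).
\end{equation}

For almost every $z$ the cone misses $\Lambda$. Indeed, otherwise $z$ lies on a great circle through a point of $E$ and a point of $\Lambda$ that are neither equal nor antipodal. Such $z$ form a set of Hausdorff dimension at most $\dim\Lambda+2<n$.

\emph{Step 2. Vertices.} Put $\psi_v=\varphi_v+I_v\varphi_v$. Since $\|I_v\psi_v\|_{L^1}\leq C$, there is a point $a_v\in A_v\setminus\Lambda$ with $I_v\psi_v(a_v)\leq C$. Set $f(v)=a_v$.

\emph{Step 3. Edges.} For an edge $e=vw$ put $\psi_e=\min(\psi_v,\psi_w)$. This function is supported in $B_v\cap B_w$, and $g_v,g_w$ are comparable. Hence $I_v\psi_e\leq C$ at both $a_v$ and $a_w$. By \eqref{average} there is an apex $z$ such that the broken geodesic $\gamma_e$ from $a_v$ through $z$ to $a_w$ misses $\Lambda$ and satisfies
\begin{equation}\label{edge}
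\int_0^1\psi_e\circ\gamma_e\leq C.
\end{equation}
In case (b), convexity keeps $\gamma_e$ within $g_v$-distance $3$ of $y_v$. So it stays within $g_u$-distance $7$ of $y_u$ for each neighbor $u$ of $v$. Along $\gamma_e$ both $\varphi_v$ and $\varphi_w$ are at most $C\psi_e$, which gives the first assertion.

\emph{Step 4. Triangles.} For a triangle $\Delta=uvw$ put $\varphi_\Delta=\min(\varphi_u,\varphi_v,\varphi_w)$. Along each of its edges $e$ we have $I_u\varphi_\Delta\leq C\psi_e$. Integrate \eqref{average}, for the vertex $u$, over the boundary loop of $\Delta$, and use \eqref{edge}. This gives an apex whose cone $c$ misses $\Lambda$ and satisfies $\int\varphi_\Delta\circ c\leq C$. In case (b) the cone stays within distance $15$ of each of $y_u,y_v,y_w$, in the respective metrics. So in both cases it lies in $B_u\cap B_v\cap B_w$, where each of the three functions is at most $C\varphi_\Delta$.

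Finally, reparametrize so that the broken geodesics are constant near their corners and ends, and the cones are constant near their apexes. Then $f$ is smooth on each closed simplex, and images and areas are unchanged. For equivariance, make one choice in each orbit.
\end{proof}

\begin{proof}[Proof for Theorem \ref{main}]
Rescale so that $\sigma=1$. Then $g\leq g^\circ$.

We use the theorem of Schoen and Yau \cite{SY88}, whose proof was completed in all dimensions in \cite{LUY20,CL24}. It says that the developing map identifies the universal cover of $X$ with an open set $\Omega\subset S^n$, and that $\Lambda=S^n\setminus\Omega$ has Hausdorff dimension at most $(n-2)/2$. Thus $X=\Omega/\Gamma$ for a discrete group $\Gamma$ of M\"obius transformations. By Selberg's lemma, $\Gamma$ has a torsion free subgroup of finite index. A slicing of a finite cover gives a slicing of $X$ with the same bounds. So we may assume that $\Gamma$ is torsion free, and we must find a slicing of degree one. Now
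$$Y=(\mathbb H^{n+1}\cup\Omega)/\Gamma$$
is an oriented manifold with boundary $X$.

\emph{Step 1. Estimates from each point of view.} Use the ball model of $\mathbb H^{n+1}$. A point $x\in\mathbb H^{n+1}$ defines the round metric
$$g_x=P_x^2g_0,\qquad P_x(y)=\frac{1-|x|^2}{|x-y|^2},$$
on $S^n$. This family is $\Gamma$-equivariant, and $P_x/P_{x'}\leq e^{d(x,x')}$. On $\Omega$ define $V_x$ and $U_x$ by
$$g^\circ=V_xg_x,\qquad g=U_xg_x,$$
and set both equal to zero on $\Lambda$. Let $m(x)$ be the mean value of $V_x$ on $(S^n,g_x)$, and put $q=1+\frac{n-2}8$. We claim that
\begin{equation}\label{visual}
m(x)\leq n(n-1),\qquad\int_{S^n}U_x^q\,d\vol_{g_x}\leq C.
\end{equation}

Since $\dim\Lambda<n-2$, there are functions $\psi_j\in C_c^\infty(\Omega)$ with values in $[0,1]$ such that $\psi_j\to1$ almost everywhere and $\int|\nabla\psi_j|^2\to0$. Insert them in Lemma \ref{mean} with $g_*=g_x$. The case $\beta=0$ gives the first inequality. For $\beta=\frac12$ we use $V_x\geq w^{4/(n-2)}$ and obtain
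$$\int w^{\frac4{n-2}+\frac12}\leq n(n-1)\int w^{\frac12}.$$
By H\"older's inequality the left side is at most $C$, independently of $L$. Letting $L\to\infty$ gives the second inequality.

The function $m$ is $\Gamma$-invariant, and
\begin{equation}\label{boundary}
m(x)\to0\quad\text{as }x\to y\in\Omega.
\end{equation}
Indeed, $m(x)$ is the $g_0$-mean of $V_0P_x^{n-2}$. Near $y$ the function $V_0$ is bounded, and $P_x^{n-2}\to0$ in $L^1$. Away from $y$ we have $P_x\to0$ uniformly, and $V_0$ is integrable.

\emph{Step 2. The manifold $Y$ is compact.} This is a theorem of Izeki \cite{Ize02}, and here it has a short proof. Choose a compact set $D\subset\Omega$ that projects onto $X$. By \eqref{visual}, for each $x$ there is $y\in\Omega$ with $V_x(y)\leq n(n-1)$. After applying an element of $\Gamma$ we have $y\in D$. Since $V_x=V_0P_x^{-2}$, it follows that $P_x(y)\geq c_0$, where $c_0>0$ does not depend on $x$. So $x$ lies in one of the horoballs $\{P_\bullet(y)\geq c_0\}$ with $y\in D$. The union of $D$ and these horoballs is compact in $\mathbb H^{n+1}\cup\Omega$, and it meets every orbit.

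\emph{Step 3. A map of the 2-skeleton.} We construct a smooth triangulation of $Y$, with 2-skeleton $K$, and a map $f:K\to X$ such that:
\begin{itemize}
\item[($*$)] $f$ is the identity on $K\cap X$ and is smooth on each closed simplex, and every triangle has $g^\circ$-area and $g$-diameter at most $C$ under $f$.
\end{itemize}
We work equivariantly in $\mathbb H^{n+1}\cup\Omega$.

Let $r$ be a smooth retraction of a collar of $X$ onto $X$, lifted to this cover. Fix a small $\delta>0$. Choose a thinner collar $\mathcal C_1$ such that, for all $x\in\mathbb H^{n+1}$ over $\mathcal C_1$,
\begin{itemize}
\item $m(x)\leq\delta^2$, and
\item the $g^\circ$-ball $A_x\subset\Omega$ of radius $\delta$ about $r(x)$ has at least half of the $g_x$-volume of $S^n$.
\end{itemize}
This is possible by \eqref{boundary}, and because the measure of $g_x$ concentrates at $y$ as $x\to y$. For all other $x$ put $A_x=S^n$. Let $\mathcal C_2$ be a collar whose closure lies in the interior of $\mathcal C_1$ in $Y$.

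Subdivide a fixed smooth triangulation of $Y$ so finely that:
\begin{itemize}
\item simplices not contained in $\mathcal C_2$ miss $X$ and have hyperbolic diameter at most $\log2$;
\item the lifts of simplices contained in $\mathcal C_2$ have $r$-images of $g^\circ$-diameter at most $\delta$;
\item inside any simplex of $X$, linear segments have $g^\circ$-length at most $\delta$, and linear triangles have $g^\circ$-area at most $1$.
\end{itemize}

Let $K_1$ be the union of the closed triangles that are not contained in $\mathcal C_2$. Apply Proposition \ref{cones}(a) to the lift of $K_1$, with the metrics $g_v$, the sets $A_v$, and
$$\varphi_v=\frac{V_v}{m(v)}+U_v^q.$$
The hypotheses \eqref{hyp} follow from \eqref{visual} and from $P_v\leq2P_w$ for adjacent vertices.

For a cone $c$ we have $|dc|_{g^\circ}^2\leq CV_v\circ c$. So its $g^\circ$-area is at most $Cm(v)\leq C$. We also have
$$\int|dc|_g^{2q}\leq C\int U_v^q\circ c\leq C,\qquad 2q>2.$$
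By Morrey's inequality, its $g$-diameter is at most $C$. An edge $\gamma$ at $v$ has $g^\circ$-length at most
$$C\Big(\int V_v\circ\gamma\Big)^{1/2}\leq C\sqrt{m(v)}.$$

The remaining simplices of $K$ lie in $\mathcal C_2$. On those in $X$ let $f$ be the identity. Send each other remaining vertex $v$ to $r(v)$, and each other remaining edge to a minimizing $g^\circ$-geodesic. The boundary of each remaining triangle is now a loop of $g^\circ$-length at most $C\delta$. If $\delta$ is small in terms of $(X,g^\circ)$, this loop bounds a smooth disc of $g^\circ$-area and $g^\circ$-diameter at most $1$. This proves ($*$).

\emph{Step 4. The slicing.} In the barycentric subdivision of $Y$, let $Q$ be the subcomplex spanned by the barycenters of the simplices of dimension at least $3$. Then $\dim Q=n-2$, and $Q_0=Q\cap X$ has dimension $n-3$.

For $b\in Q$, consider the simplices of $Y$ whose barycenters span the carrier of $b$. Let $\tau(b)$ be the smallest of them, and let $K_b$ be its 2-skeleton. Every point of $Y$ has join coordinates
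$$(1-s)x+sb,\qquad b\in Q,\quad x\in K_b,\quad s\in[0,1].$$
These coordinates are unique when $0<s<1$. The set $\{s\geq\frac12\}$ is a regular neighborhood of $Q$. Its boundary
$$\hat X=\{s=\tfrac12\}\cup\big(X\cap\{s\geq\tfrac12\}\big)$$
is a closed oriented PL manifold.

Let $P=Q\cup(Q_0\times[\frac12,1])$, glued along $Q_0=Q_0\times\{\frac12\}$. Define
$$\begin{array}{lll}
\pi=b,&F=f(x)&\text{on }\{s=\frac12\},\\[3pt]
\pi=(b,s),\quad&F=(2-2s)x+(2s-1)b\quad&\text{on }X\cap\{s\geq\frac12\}.
\end{array}$$
The two definitions agree on the overlap, because $f$ is the identity on $K\cap X$.

The map $F$ takes $X\cap\{s>\frac12\}$ homeomorphically onto $X\setminus K$. It takes the rest of $\hat X$ into $f(K)$, which has measure zero. So $\deg F=1$ for the appropriate orientation.

Each fiber of $\pi$ is a point or a copy of some $K_b$. Over the open top-dimensional cells of $P$, the simplex $\tau(b)$ has dimension $3$, so $K_b$ is a 2-sphere. In general $K_b$ is connected and has at most $\binom{n+2}3$ triangles. Each triangle is mapped either by $f$, or linearly into a simplex of $X$. Hence (ii) and (iii) follow from ($*$) and the choice of the triangulation.
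\end{proof}

\begin{proof}[Proof for Theorem \ref{general}]
Rescale $h$ by a fixed factor, so that $|K|\leq10^{-4}$ and the injectivity radius is at least $100$. There is a smooth triangulation $T_0$ of $X$ of mesh at most $\frac12$ such that at most $C$ simplices meet any unit ball \cite{BDG18,Bow20}.

Take successive subdivisions $T_j$ of mesh at most $2^{-j-1}$. Triangulate $Y=X\times[0,J]$ so that $X\times\{j\}$ carries $T_j$, and so that each simplex in $X\times[j,j+1]$ projects into a simplex of $T_j$. For a vertex $v=(y,t)$ put
$$y_v=y,\qquad g_v=4^th,\qquad\varphi_v=g^\circ/g_v .$$
Apply Lemma \ref{mean} with $\beta=0$, $g_*=g_v$, and a cutoff function of the ball of radius $21$. This gives $\int_{B_v}\varphi_v\leq C$.

So Proposition \ref{cones}(b) applies to the 2-skeleton of $X\times[0,J-1]$. It gives a map $f$ under which all triangles have $g^\circ$-area at most $C$. On $X\times\{J\}$ let $f$ be the identity. Take $J$ large and $T_J$ fine. Then we can extend $f$ over the edges of the last layer so that all its triangles have very short boundary, and fill these by discs of $g^\circ$-area at most $1$.

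Now repeat Step 4 above, with $X\times\{J\}$ as the boundary. The hypersurface $\{s=\frac12\}$ also has boundary in $X_0=X\times\{0\}$. We close it up with $X_0\cap\{s\leq\frac12\}$, on which we put $F=f(x)$. This does not change the degree. It remains to extend $\pi$ over this piece.

Let $\phi:X_0\to P'$ be the given map to a complex of dimension at most $n-2$. By simplicial approximation we may assume that $P'$ is finite, that $\phi$ is PL, and that its fibers have diameter at most $C(D+1)$. Attach to $P$ the mapping cylinder of
$$\phi:Q\cap X_0\to P'.$$
It has dimension at most $n-2$, since $\dim(Q\cap X_0)=n-3$. For $\frac14\leq s\leq\frac12$, let $\pi$ run along the segment of this cylinder from $\phi(b)$ to $b$. For $s\leq\frac14$ put
$$\pi=\phi\big((1-4s)x+4sb\big).$$

A slice over a point of the open cylinder is some $f(K_b)$. A slice over $p\in P'$ lies in the $f$-image of the 2-skeleta of those simplices of $T_0$ that meet $\phi^{-1}(p)$. By volume comparison there are at most $C(n,D)$ such simplices.
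\end{proof}

\begin{proof}[Proof for Theorem \ref{index}]
Let $N$ be the normal bundle of $\Sigma$, which extends smoothly over the branch points. Let $A$ be the second fundamental form, $K_\Sigma$ the Gauss curvature, and $b\geq0$ the total order of branching. Write the second variation of area as
$$\mathcal Q(\xi)=\int_\Sigma|\nabla^\perp\xi|^2-\langle\mathcal V\xi,\xi\rangle.$$

The sectional curvatures of $X$ are $\mathsf P_{ii}+\mathsf P_{jj}$, where $\mathsf P$ is the Schouten tensor and $2\tr\mathsf P=Sc/(n-1)$. Hence
$$\tr\mathcal V=(n-2)\tr_{T\Sigma}\mathsf P+2\tr_N\mathsf P+|A|^2.$$
The Gauss equation reads $K_\Sigma=\tr_{T\Sigma}\mathsf P-\frac12|A|^2$. Therefore
\begin{equation}\label{trace}
\tr\mathcal V=\frac{Sc}{n-1}+(n-4)K_\Sigma+\frac{n-2}2|A|^2 .
\end{equation}

Since $\Sigma$ is simply connected, it develops into the unit sphere $S^n\subset\mathbb R^{n+1}$. Mark quantities in the round metric by a subscript $0$. After rescaling its fibers, $N$ has the same connection in both metrics. So we get an isometric bundle embedding $U:N\to\Sigma\times\mathbb R^{n+1}$. Let $\nu_1,\dots,\nu_{n+1}$ be the projections to $N$ of the standard basis vectors. Then
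$$\sum_a\nu_a\otimes\nu_a=\mathrm{id}_N,\qquad\sum_a|\nabla^\perp\nu_a|_0^2=|A_0|^2=2|\mathring A_0|^2+2K_0-2,$$
where the last equality is the Gauss equation in $S^n$.

The Dirichlet integral and $\int|\mathring A|^2$ are conformally invariant. Also $\int K_\Sigma=\int K_0=4\pi+2\pi b$. So \eqref{trace} gives
\begin{equation}\label{sum}
-\sum_a\mathcal Q(\nu_a)=\frac{\int Sc}{n-1}+(n-6)\Big(4\pi+2\pi b+\frac12\int|A|^2\Big)+2\area_0(\Sigma).
\end{equation}
We may compose the developing map with any M\"obius transformation. Dilating at a regular point of $\Sigma$, as in \cite{LY82}, makes $\area_0(\Sigma)\geq4\pi-\varepsilon$. Since $n\geq6$, we obtain
$$-\sum_a\mathcal Q(\nu_a)\geq\frac{\int Sc}{n-1}+4\pi(n-4)-2\varepsilon.$$
It remains to bound the left side from above.

\emph{Case $k=0$.} Here $\mathcal Q\geq0$, so the left side is at most $0$.

\emph{Case $k=1$.} Let $e$ span the negative eigenspace. If $\int Ue=0$, then every $\nu_a$ is orthogonal to $e$, and the left side is at most $0$. Otherwise rotate the basis so that $\int Ue$ is a positive multiple of the first vector. Then $\nu_2,\dots,\nu_{n+1}$ are orthogonal to $e$, and the signed density $\langle\nu_1,e\rangle$ has positive total mass.

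Hersch's degree argument \cite{Her70} needs only that the total mass be nonzero. It gives a conformal diffeomorphism $\Phi:\Sigma\to S^2\subset\mathbb R^3$ such that each $\Phi_i\nu_1$ is orthogonal to $e$. Since $|\nu_1|\leq1$,
$$0\leq\sum_i\mathcal Q(\Phi_i\nu_1)+\sum_{a\geq2}\mathcal Q(\nu_a)=\sum_a\mathcal Q(\nu_a)+\int|\nabla\Phi|^2|\nu_1|^2\leq\sum_a\mathcal Q(\nu_a)+8\pi .$$

\emph{Case $k\geq2$.} For a function $\eta$ we have
$$\sum_a\mathcal Q(\eta\nu_a)=(n-2)\int|\nabla\eta|^2-W\eta^2,\qquad\text{where }\ (n-2)\int W=-\sum_a\mathcal Q(\nu_a).$$
The density $W\,d\area$ is bounded with respect to a smooth metric on $\Sigma$. This quadratic form is nonnegative when all $\eta\nu_a$ are orthogonal to the negative eigenspace of $\mathcal Q$. That is at most $k(n+1)$ linear conditions on $\eta$.

Grigor'yan, Nadirashvili and Sire \cite{GNS16} proved that on a 2-sphere, for bounded $W$ of any sign, the operator $-\Delta-W$ has at least $C_0^{-1}\int W$ negative eigenvalues, with $C_0$ absolute. So
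$$-\sum_a\mathcal Q(\nu_a)\leq C_0(n-2)(n+1)k\leq C_0n^2k.$$

In all three cases the theorem follows on letting $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Corollaries}

\begin{proof}[Proof for Corollary \ref{sphere}]
Let $h$ be either $g^\circ$ or $\sigma g$. The slices of Theorem \ref{main} have $h$-area at most $C_n$.

Triangulate $P$ compatibly with the cells in Step 4 of that proof. Over each closed simplex $\alpha$ of $P$ we have a family of maps $K_\alpha\to X$, where $K_\alpha$ is the 2-skeleton of a simplex of dimension between $3$ and $n+1$. The family is continuous in the $C^1$ topology on triangles. If $\alpha'$ is a face of $\alpha$, then $K_\alpha\subset K_{\alpha'}$, and the two families agree after restriction. Over $Q_0\times\{1\}$ the maps are constant.

Let $N$ be the largest of the constants in Lemma \ref{contract} for these dimensions. Suppose that every nonconstant harmonic sphere in $(X,h)$ has area greater than $N^{n-1}C_n$. We make all the maps constant, by induction on the skeleta of $P$.

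Assume that they are constant over the $(j-1)$-skeleton, and that all areas are at most $N^jC_n$. By Lemma \ref{contract}, the family over each $j$-simplex can be deformed to constant maps, relative to its boundary, through areas at most $N^{j+1}C_n$. Over $Q_0\times\{1\}$ we take the stationary deformation.

Extend this deformation over the higher simplices $\alpha$, in order of dimension. To do so, restrict the maps already defined over $\partial\alpha$ to $K_\alpha$, and use a retraction
$$\alpha\times[0,1]\to(\alpha\times\{0\})\cup(\partial\alpha\times[0,1]).$$
This does not increase the largest area.

After the step $j=n-2$, the map $F$ has been deformed to one that factors through $\pi$. Since $H_n(P)=0$, this contradicts $\deg F\neq0$. So there is a nonconstant harmonic sphere of $h$-area at most $N^{n-1}C_n$. Such a sphere is a branched minimal immersion.
\end{proof}

\begin{proof}[Proof for Corollary \ref{conformal}]
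For (i), fix a metric $h$ in the class, scaled so that $|K|\leq1$ and the injectivity radius is at least $1$. Apply Theorem \ref{general} to the constant map, with $D=\diam(X,h)$.

For (ii) we use the main theorem of \cite{OAI26}: for $n\geq4$, a complete $n$-manifold with $Sc\geq1$ has a continuous map to a simplicial complex of dimension at most $n-2$ whose fibers have diameter at most $C_n$. Since $h\leq g$, Theorem \ref{general} applies with $D=C_n/\sqrt\sigma$.
\end{proof}

\begin{proof}[Proof for Corollary \ref{explicit}]
The manifold $X$ is not aspherical. Otherwise the induction in the proof of Corollary \ref{sphere} would go through with no bound on areas, because each $K_\alpha$ is simply connected. So $\pi_j(X)\neq0$ for some $j$ with $2\leq j\leq n$.

By Micallef and Moore \cite{MM88}, $X$ then contains a nonconstant harmonic sphere of index at most $j-2$ for energy. For spheres, the indices for energy and for area agree \cite{EM08}. Now apply Theorem \ref{index}, enlarging $C_0$ if necessary.
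\end{proof}

\appendix
\section{Contracting families of small 2-complexes}

Let $K\subset\mathbb R^{k+1}$ be the 2-skeleton of the standard $k$-simplex, with $k\geq3$. Let $\mathcal M$ be the space of maps $K\to X$ that are $C^1$ on each closed triangle.

\begin{lemma}\label{contract}
There is a constant $N=N(k)\geq1$ with the following property. Let $A>0$, and suppose that every nonconstant harmonic sphere in $(X,h)$ has area greater than $NA$. Let $D^j\to\mathcal M$ be a continuous family of maps of area at most $A$, which are constant maps over $\partial D^j$. Then the family can be deformed, relative to $\partial D^j$, to a family of constant maps, through maps of area at most $NA$.
\end{lemma}

\begin{proof}
\emph{Step 1. Spheres.} Consider a compact family of $C^1$ maps $u:S^2\to X$ of area less than $B$. Suppose that there is no nonconstant harmonic sphere of area at most $B$. We deform the family to constant maps through areas less than $B$, keeping constant maps fixed.

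First smooth the maps. Then reparametrize each one by the normalized uniformizing map of the metric $u^*h+\varepsilon g_0$. This map depends continuously on the metric, and a linear path of metrics to $g_0$ joins it to the identity (compare \cite{CM08}). Areas do not change along this isotopy. For small $\varepsilon$, all energies are now less than $B$. So, for $\alpha>1$ close to $1$, all maps in the family satisfy
$$E_\alpha(u):=\frac12\int\big((1+|du|^2)^\alpha-1\big)<B.$$

We use three results of Sacks and Uhlenbeck \cite{SU81}.
\begin{itemize}
\item The functional $E_\alpha$ satisfies the Palais--Smale condition on $W^{1,2\alpha}(S^2,X)$.
\item The constant maps are a strong deformation retract of a small sublevel set of $E_\alpha$.
\item Nonconstant critical points with $E_\alpha\leq B$, for a sequence $\alpha\to1$, yield a nonconstant harmonic sphere of energy at most $B$.
\end{itemize}
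For harmonic spheres energy equals area. So, by our assumption, $E_\alpha$ has no nonconstant critical point with $E_\alpha\leq B$ once $\alpha$ is close to $1$. A pseudo-gradient flow, followed by the retraction, deforms the family to constant maps with $\area\leq E_\alpha<B$.

Area is continuous on $W^{1,2\alpha}$, and this space embeds in $C^0$. We may therefore mollify the deformation and project to $X$, making it $C^1$ on the sphere and in time.

\emph{Step 2. Reduction to spheres.} Let $L\subset K$ be the union of the triangles that contain the vertex $0$. It is contractible and contains all edges. For small $\varepsilon>0$, the formula
$$r(x)_i=\frac{(x_i-\varepsilon)_+^2}{\sum_l(x_l-\varepsilon)_+^2}$$
defines a map $r$ from a neighborhood $O$ of $K$ to $K$. It preserves each closed simplex of $K$ and is constant near each vertex. For $f\in\mathcal M$, the composition $f\circ r$ is $C^1$ on $O$.

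Take a homotopy of $K$ from the identity to a map that collapses $L$ to the vertex $0$. Approximate it by a polynomial homotopy $H_t:K\to O$ with $H_0=\mathrm{id}$. Precompose the given family first with the linear homotopy from $\mathrm{id}$ to $r$, and then with $r\circ H_t$. These maps $K\to K$ form a semialgebraic family that depends only on $k$. Their finite fibers therefore have at most $N_1(k)$ points. By the area formula, areas grow by at most the factor $N_1$.

At the end every map is constant near $L$. So on each triangle not in $L$ it defines a map of a 2-sphere. Deform these families of spheres by Step 1, with $B=2N_1A$. To keep the boundary of each triangle fixed, run the path of the base point along a collar of that boundary. This adds no area. Finally every map factors through a union of paths issuing from one point, and we retract these paths along themselves.

All the deformations fix constant maps. The lemma follows with $N=2N_1\binom{k+1}3$.
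\end{proof}

\end{document}
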